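\documentclass{amsart}
\usepackage{bbm}

\def\E{{\mathbb{E}}}
\def\P{{\mathbb{P}}}
\def\R{{\mathbb{R}}}
\def\Fcal{{\mathcal{F}}}

\newcommand{\indicator}[1]{\mathbbm{1}_{\{#1\}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Limit order books and branching random walks: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\maketitle

\begin{abstract}
	Simatos coupled a one-sided limit order book with a branching random walk, and deduced a criterion for the price to drift to $+\infty$ or to $-\infty$. We give short, self-contained proofs of both results. The criterion follows from two supermartingales, a sum and a product over the orders of the book, and requires neither trees nor large deviations. The proof needs no moment assumption and covers the two boundary cases left out of the original statement.
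\end{abstract}

\section{Introduction}

\textbf{Limit order books.} In the model of Lakner, Reed and Stoikov~\cite{LRS}, buy orders wait on a line and the highest of them sets the price. At each step, either a new order is placed at a random distance from the price, or the highest order is executed and leaves. Simatos~\cite{Simatos} proved two theorems on a discrete-time version of this model. One determines whether the price drifts to $+\infty$ or to $-\infty$. The other represents the book as an exploration of a branching random walk; it was later used by Lakner, Reed and Simatos~\cite{LRSim} to obtain a scaling limit. The exploration resembles the greedy search studied by Aldous~\cite{Aldous} on the binary tree.

In~\cite{Simatos} the first theorem is derived from the second. The derivation relies on the results of Biggins~\cite{Biggins76} on the extremal particle and of Biggins et al.~\cite{BLSW} on survival with a barrier, on a truncation for heavy tails, and on two regeneration arguments on trees. The coupling itself is verified by an induction on colored trees, written out for discrete displacements. Here we prove the two theorems independently of each other, for general displacements, using only Fatou's lemma and textbook facts on martingales and the simple random walk.

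\medskip

\textbf{Branching random walks.} We use no theorem on branching random walks, but we borrow two of their classical tools. The sum of $e^{\theta x}$ over all particles goes back to Kingman~\cite{Kingman} and Biggins~\cite{Biggins77}. Products over all particles are also standard, see Neveu~\cite{Neveu} and Bertacchi and Zucca~\cite{BZ24}. Proving survival by exhibiting a subsolution is a known method as well: inequality~\eqref{eq:sub} below is the analogue on $\R$ of a criterion of Bertacchi and Zucca~\cite{BZ09}. The work closest to this part of our argument is that of B\'erard and Gou\'er\'e~\cite{BG}. For a killed walk with bounded steps, they build subsolutions from complex exponentials and obtain sharp estimates of the survival probability.

The simplification has three sources. First, the sum and the product are taken directly over the book. Second, since we only need a positive probability, the function $e^{-N/x}$ with $N$ large serves as a subsolution for every displacement law at once, by Fatou's lemma; we have not seen this choice elsewhere. Third, one application of L\'evy's zero-one law replaces both regeneration arguments. For the coupling we use the familiar device of revealing each random variable only when it is needed.

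\section{One-sided limit order book model}

\subsection{Model} A \emph{book} $\beta$ is a finite point measure on $\R$, and its $|\beta|$ points are called \emph{orders}. Sums and products over $x \in \beta$ count multiplicities. The \emph{price} $\pi(\beta)$ is the position of the largest order, with $\pi(\beta) = 0$ if $|\beta| = 0$.

Given $p \in [0,1]$ and a real random variable $X$, the Markov chain $(B_n, n \geq 0)$ evolves as follows. Write $\pi_n = \pi(B_n)$. If $|B_n| = 0$, then $B_{n+1} = \delta_0$. Otherwise
\begin{equation} \label{eq:transition}
	B_{n+1} = \begin{cases}
		B_n + \delta_{\pi_n + X_n} & \text{with probability } p,\\
		B_n - \delta_{\pi_n} & \text{with probability } 1-p,
	\end{cases}
\end{equation}
where the coin and the copy $X_n$ of $X$ are independent of each other and of the past. We set $\Fcal_n = \sigma(B_0, \ldots, B_n)$ and write $\P_\beta$ for the law of the chain started at $\beta$.

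\subsection{Price dynamic} When $p \leq 1/2$ the book empties infinitely often, so the case of interest is $p > 1/2$. Define
\[ \varphi(\theta) = \E(e^{\theta X}) \in (0,+\infty] \quad \text{and} \quad a = \inf_{\theta \geq 0} \varphi(\theta). \]

\begin{theorem} \label{thm:price}
	Let $p > 1/2$ and $\P(X > 0) > 0$, and let the initial book be arbitrary.

	If $p \leq 1/(1+a)$, then $\pi_n \to -\infty$ almost surely.

	If $p > 1/(1+a)$, then $\pi_n \to +\infty$ almost surely.
\end{theorem}

\begin{remark}
	This contains Theorem~1 of~\cite{Simatos}, which assumes that $X$ is integrable and treats two situations. The first is $\E X < 0$, $\P(X > 0) > 0$ and $p \neq 1/(1+a)$, with the conclusions above. The second is $\E X > 0$, with the conclusion $\pi_n \to +\infty$ for all $p > 1/2$. In that situation $\P(X > 0) > 0$, and $a = 1$ by Jensen's inequality, so Theorem~\ref{thm:price} applies. It also covers the boundary cases $p = 1/(1+a)$ and $\E X = 0$ (with $X$ not almost surely zero).
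\end{remark}

\section{Coupling with a branching random walk}

\subsection{Intuition} View each new order as a child of the order that set the price when it arrived. Whenever an order is on top, it has one more child with probability $p$ and dies with probability $1-p$. The book should therefore be the active part of a tree with geometric offspring, explored by always working on the highest active node.

\subsection{The coupling: notation and result} We recall the construction of~\cite{Simatos}. Nodes are finite words of positive integers. The root is the empty word, and a node $v$ with $k$ children has children $v1, \ldots, vk$. Each edge carries a real label, and the label $\ell(v)$ of a node is the sum of the edge labels between the root and $v$. Each node is white (not yet in the book), green (in the book) or red (executed), and finitely many nodes are green or red. For such a tree $t$, let
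\[ \Gamma(t) = \sum_{v \text{ green}} \delta_{\ell(v)}. \]
If $t$ has a green node, let $\gamma(t)$ be the green node of largest label, ties being resolved in favor of the last one in lexicographic order.

\begin{definition}[Operator $\Phi$]
	If $t$ has no green node, then $\Phi(t) = t$. Otherwise $\Phi(t)$ is obtained by painting green the first white child of $\gamma(t)$ if there is one, and by painting $\gamma(t)$ red if there is none. We write $\Phi_n$ for the $n$th iterate of $\Phi$.
\end{definition}

Let $T$ be a Galton--Watson tree in which a node has $k \geq 0$ children with probability $p^k(1-p)$ (infinitely many if $p = 1$). Its edge labels are i.i.d.\ copies of $X$, independent of the genealogy. Its root is green and its other nodes are white. Set
\[ \kappa = \inf\{ n \geq 0 : |\Gamma(\Phi_n(T))| = 0 \} \quad \text{and} \quad \tau = \inf\{ n \geq 0 : |B_n| = 0 \}. \]
The following is Theorem~2 of~\cite{Simatos}.

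\begin{theorem} \label{thm:coupling}
	For every $p$ and $X$, the process $(\Gamma(\Phi_n(T)), 0 \leq n \leq \kappa)$ has the law of $(B_n, 0 \leq n \leq \tau)$ under $\P_{\delta_0}$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:price}}

We may assume that $B_0$ is deterministic. We use three standard facts on martingales, see for instance~\cite{Durrett}:
\begin{itemize}
	\item a supermartingale bounded below by an integrable random variable converges almost surely to a finite limit;
	\item a nonnegative supermartingale $(M_n)$ satisfies $\P(\sup_n M_n \geq 1) \leq \E M_0$;
	\item if $A \in \sigma(\bigcup_n \Fcal_n)$, then $\P(A \mid \Fcal_n) \to \mathbbm{1}_A$ almost surely (L\'evy's zero-one law).
\end{itemize}

\subsection{First case: $p \leq 1/(1+a)$} Here $pa \leq 1-p$. By Fatou's lemma $\varphi$ is lower semicontinuous and, as $\P(X > 0) > 0$, tends to $+\infty$ at $+\infty$. Hence $a = \varphi(\theta)$ for some $\theta \geq 0$. The inequalities $0 < p \varphi(\theta) \leq 1-p < p$ show that $p < 1$ and $\theta > 0$. Let
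\[ W_n = \sum_{x \in B_n} e^{\theta x} \quad \text{and} \quad Z_n = \sum_{k < n} \indicator{|B_k| = 0}. \]
By~\eqref{eq:transition},
\[ \E(W_{n+1} \mid \Fcal_n) = W_n + \indicator{|B_n| = 0} + \big( p \varphi(\theta) - (1-p) \big) e^{\theta \pi_n} \indicator{|B_n| > 0}, \]
so $W_n - Z_n$ is a supermartingale. It is bounded below by $-Z_\infty$, which is integrable because $|B_n|$ is a reflected simple random walk with positive drift. Thus, almost surely, the book is eventually nonempty and $W_n$ converges to a finite limit.

Fix $K \in \R$. Adding or removing an order in $[K,\infty)$ changes $W_n$ by at least $e^{\theta K}$, so from some time on this never happens. Since $p < 1$, some order is removed after that time. The price is then below $K$, and it stays so because no order is later added in $[K,\infty)$. Hence $\pi_n \to -\infty$.

\subsection{Second case: $p > 1/(1+a)$} Here $pa > 1-p$. We first show that the price stays above a barrier with positive probability, and then conclude with the zero-one law.

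\medskip

\noindent \textit{First step.} For $N \geq 1$ define
\[ h_N(x) = e^{-N/x} \ \text{ if } x > 0, \qquad h_N(x) = 0 \ \text{ if } x \leq 0. \]
This function is bounded and vanishes on a half-line, yet near each $x > 0$ it looks like an exponential of rate $N/x^2$. As the mean of an exponential of any nonnegative rate is multiplied by at least $a$ under a step $X$, we expect nearly the same of $h_N$.

\begin{lemma} \label{lemma:test}
	Let $0 < b < a$. There is an integer $N \geq 1$ such that $\E h_N(x + X) \geq b\, h_N(x)$ for all $x \in \R$.
\end{lemma}

\begin{proof}
	The inequality is trivial for $x \leq 0$. If the lemma fails, then for each $N$ there is $x_N > 0$ with $\E R_N(X) < b$, where $R_N(y) = h_N(x_N + y)/h_N(x_N) \geq 0$. We have
	\[ R_N(y) = \exp\left( \frac{N y}{x_N (x_N + y)} \right) \quad \text{for } y > -x_N. \]
	Pass to a subsequence along which $N/x_N^2 \to \theta \in [0,+\infty]$.

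	If $\theta < +\infty$, then $x_N \to +\infty$, so $R_N(y) \to e^{\theta y}$ for every $y \in \R$. Fatou's lemma gives $a \leq \varphi(\theta) \leq b$, a contradiction.

	If $\theta = +\infty$, then $x_N^2/N \to 0$ and hence $x_N/N \to 0$, so $R_N(y) \to +\infty$ for every $y > 0$. Since $\P(X > 0) > 0$, Fatou's lemma gives $\E R_N(X) \to +\infty$, again a contradiction.
\end{proof}

Choose $b \in (0,a)$ and $\varepsilon \in (0,1)$ with $p b (1-\varepsilon) \geq 1-p$, take $N$ from Lemma~\ref{lemma:test}, and set $g = \varepsilon h_N$. Then $g$ is nondecreasing, vanishes exactly on $(-\infty,0]$ and is at most $\varepsilon$. Therefore
\begin{equation} \label{eq:sub}
	p\, \E g(z + X) \geq p b\, g(z) \geq (1-p) \frac{g(z)}{1 - g(z)}, \quad z \in \R.
\end{equation}

\begin{lemma} \label{lemma:barrier}
	For every nonempty book $\beta$ and every $y \in \R$,
	\[ \P_\beta\left( \pi_n > y \text{ for all } n \geq 0 \right) \geq g(\pi(\beta) - y). \]
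\end{lemma}

\begin{proof}
	Let $M_n = \prod_{x \in B_n} (1 - g(x-y)) \in (0,1]$. If $|B_n| = 0$, then $M_n = 1 \geq M_{n+1}$. If $|B_n| > 0$, then with $z = \pi_n - y$ held fixed in the expectations,
	\begin{align*}
		\frac{\E(M_{n+1} \mid \Fcal_n)}{M_n} &= p \big( 1 - \E g(z + X) \big) + \frac{1-p}{1 - g(z)}\\
		&= 1 - p\, \E g(z + X) + (1-p) \frac{g(z)}{1 - g(z)} \leq 1
	\end{align*}
	by~\eqref{eq:sub}. So $(M_n)$ is a nonnegative supermartingale. As $\pi_n \leq y$ implies $M_n = 1$, the probability that $\pi_n \leq y$ for some $n$ is at most $M_0 \leq 1 - g(\pi(\beta) - y)$.
\end{proof}

\noindent \textit{Second step.} Fix $\eta > 0$ with $\P(X > 2\eta) > 0$, and let
\[ L = \liminf_{n \to +\infty} \pi_n \in [-\infty,+\infty], \qquad E_n = \{ \pi_n + \eta \leq L \}. \]
From a nonempty book $B_n$, the next step raises the price above $\pi_n + 2\eta$ with probability $p\, \P(X > 2\eta)$. By the Markov property and Lemma~\ref{lemma:barrier}, the price then stays above $\pi_n + \eta$ forever with probability at least $g(\eta)$. Hence
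\[ \P(E_n \mid \Fcal_n) \geq c := p\, \P(X > 2\eta)\, g(\eta) > 0 \quad \text{on } \{ |B_n| > 0 \}. \]

Let $A_k = \bigcup_{n \geq k} E_n$. The book is never empty twice in a row, so almost surely $\P(A_k \mid \Fcal_n) \geq c$ for infinitely many $n$. By L\'evy's zero-one law, $\P(A_k) = 1$ for every $k$. Thus, almost surely, $\pi_n + \eta \leq L$ for infinitely many $n$. This rules out $L = -\infty$ because $\pi_n$ is finite, and it rules out a finite $L$ by the definition of the lower limit. So $L = +\infty$, and Theorem~\ref{thm:price} is proved. \qed

\section{Proof of Theorem~\ref{thm:coupling}}

Attach to the nonempty words $u$ independent pairs $\zeta_u = (\xi_u, X_u)$, where $\xi_u$ is Bernoulli with mean $p$ and $X_u$ is a copy of $X$ independent of $\xi_u$. Realize $T$ as follows: if $v$ is a node, then $vi$ is a node if and only if $\xi_{v1} = \cdots = \xi_{vi} = 1$, and the edge from $v$ to $vi$ has label $X_{vi}$. This tree has the required law.

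Let $Y_n$ record the green and red nodes of $\Phi_n(T)$, with their colors and labels. For $n < \kappa$, let $\gamma_n = \gamma(\Phi_n(T))$. Children turn green in order, so the green or red children of $\gamma_n$ are $\gamma_n 1, \ldots, \gamma_n j$ for some $j \geq 0$. Let $u_n$ be the word obtained by appending $j+1$ to $\gamma_n$. Both $\gamma_n$ and $u_n$ are functions of $Y_n$, and $\gamma_n$ has a white child exactly when $\xi_{u_n} = 1$. So $Y_{n+1}$ is obtained from $Y_n$ by reading the single pair $\zeta_{u_n}$:
\begin{itemize}
	\item if $\xi_{u_n} = 1$, then $u_n$ becomes green, with label $\ell(\gamma_n) + X_{u_n}$;
	\item if $\xi_{u_n} = 0$, then $\gamma_n$ becomes red.
\end{itemize}

No pair is read twice. Indeed, when $\zeta_u$ is read, $u$ is neither green nor red and its parent is green. At all later times, either $u$ is green or red, or its parent is red.

Now fix a word $u$ and an event $A \in \sigma(Y_0, \ldots, Y_n)$. On $A \cap \{ \kappa > n, u_n = u \}$ the first $n$ steps do not read $\zeta_u$, so changing $\zeta_u$ leaves $Y_0, \ldots, Y_n$ unchanged. This event is thus a function of $(\zeta_w, w \neq u)$, and is independent of $\zeta_u$. Summing over the countably many words $u$, we find that on $\{\kappa > n\}$ the conditional law of $\zeta_{u_n}$ given $Y_0, \ldots, Y_n$ is the common law of the pairs.

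The book $\Gamma(\Phi_n(T))$ is a function of $Y_n$, and its price is $\ell(\gamma_n)$. By the two rules above, it follows the transition~\eqref{eq:transition} until it is empty. As it starts at $\delta_0$, Theorem~\ref{thm:coupling} is proved. \qed

\end{document}
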